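# Betti numbers of powers of edge ideals of chordal graphs, and the Chau–Das–Roy–Saha conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chordal graph $G$, we show that every multigraded Betti number of every power of $I(G)$ counts certain runs of a matching algorithm on a parallelization of $G$. We deduce the conjecture of Chau, Das, Roy and Saha on the regularity of squarefree powers of chordal graphs, and the chordal case of the normalized depth conjecture. We also show that cover ideals of chordal graphs behave differently, disproving a conjecture of Herzog, Hibi and Ohsugi.

## 1. Introduction

Let $G$ be a finite simple graph on $V$, let $S=\Bbbk[x_v:v\in V]$ over a field $\Bbbk$, and let $I=I(G)$ be the edge ideal. Write $\nu$ for the matching number. For $a\in\mathbb N^V$, the *parallelization* $G^a$ has $a_v$ copies of each vertex $v$, two copies being adjacent when their originals are. Martínez-Bernal, Morey and Villarreal [MMV] proved persistence of associated primes by applying matching theory to $G^a$, through the equivalence

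$$x^a\in I^k\iff \nu(G^a)\ge k. \tag{1}$$

We use their idea to compute syzygies.

For a monomial ideal $J$, let $J_{\le b}$ be generated by the monomials of $J$ dividing $x^b$. The *squarefree power* is $I^{[k]}=(I^k)_{\le(1,\dots,1)}$. For a matching $M$, let $\kappa(M)$ be the number of components of the subgraph induced on its vertices. Call $M$ *$k$-admissible* if $|M|\le\kappa(M)+k-1$, and let $\operatorname{aim}(G,k)$ be the largest size of such a matching.

### Previous results

**Regularity.** Chau, Das, Roy and Saha [CDRS] conjectured that for chordal $G$,

$$\operatorname{reg} I^{[k]}=\operatorname{aim}(G,k)+k\qquad(1\le k\le\nu(G)).$$

They proved "$\ge$" for all graphs. They proved equality for block graphs, and for Cohen–Macaulay chordal graphs when $k=2$. Forests had been settled by Erey–Hibi [EH] and Crupi–Ficarra–Lax [CFL]. For all graphs, Hibi and Seyed Fakhari [HS] proved $\operatorname{reg}(I^k)_{\le b}\le\nu(G^b)+k$.

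**Depth.** Erey, Herzog, Hibi and Saeedi Madani [EHHS] conjectured that the normalized depth function of a squarefree monomial ideal is nonincreasing. For an edge ideal this function is

$$g(k)=\operatorname{depth}S/I^{[k]}-(2k-1).$$

The conjecture fails for general ideals [SF]. For edge ideals it is open, and it is known for forests [CFL].

**Betti numbers.** Hà and Van Tuyl [HV] gave a field-independent recursion for the first power of the edge ideal of a chordal graph. I know of no earlier formula for all powers, even for forests. Recent preprints give formulas for the regularity [R] and depth [D] of ordinary powers of edge ideals. Those invariants give only one-sided bounds for squarefree powers.

### New results

In Theorems A–C, $G$ is chordal.

**Theorem A.** *For all $k\ge1$, $i$ and $a$, the number $\beta_{i,a}(I^k)$ is given by the counting formula of Theorem 5 below. In particular, the multigraded Betti numbers of $I^k$ and $I^{[k]}$ do not depend on $\Bbbk$.*

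**Theorem B.** *For $b\in\mathbb N^V$ and $1\le k\le\nu(G^b)$,*
$$\operatorname{reg}(I^k)_{\le b}=\operatorname{aim}(G^b,k)+k.$$
*The case $b=(1,\dots,1)$ is the Chau–Das–Roy–Saha conjecture.*

**Theorem C.** *$g(k+1)\le g(k)$ for $1\le k<\nu(G)$.*

Let $J(G)$ be the cover ideal, generated by the products of variables over vertex covers. Herzog, Hibi and Ohsugi [HHO] conjectured that all powers of $J(G)$ are componentwise linear when $G$ is chordal, and proved this for Cohen–Macaulay chordal graphs. A short independent argument gives the following.

**Theorem D.** *There is a chordal graph on 12 vertices for which no power $J(G)^k$ with $k\ge2$ is componentwise linear. Also, Betti numbers of powers of cover ideals of chordal graphs can depend on $\Bbbk$.*

Besides [MMV], the proofs borrow two ideas. Decision trees bound homology, as in Forman [Fo]. Lemma 3 is modelled on the Gallai–Edmonds decomposition [LP], and it supplies cycles showing that our bound is exact.

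## 2. Preliminaries

We write $X+v$ and $X-v$ for adding and removing an element. For a vertex set $X$, $\nu(X)$ is the matching number of the induced subgraph. We call $X$ *matchable* if this subgraph has a perfect matching. The empty set is matchable. We use Hall's theorem and Berge's augmenting path theorem freely [LP].

For a monomial ideal $J$, the Koszul complex and the Taylor resolution give the standard restriction property:

$$\beta_{i,a}(J_{\le b})=\beta_{i,a}(J)\ \text{ if }a\le b,\qquad \beta_{i,a}(J_{\le b})=0\ \text{ otherwise.}\tag{2}$$

For $a\ne0$ put $W=\operatorname{supp}a$, and define the simplicial complex

$$\Gamma_{a,k}=\{Y\subseteq W:\ \nu(G^{a-1_W+1_Y})<k\}.$$

By (1), the degree $a$ part of the Koszul complex of $S/I^k$ has a basis indexed by the sets $F\subseteq W$ with $W\setminus F\in\Gamma_{a,k}$. Up to signs, it is the augmented cochain complex of $\Gamma_{a,k}$. Hence

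$$\beta_{i,a}(I^k)=\dim_\Bbbk\widetilde H_{|W|-i-2}(\Gamma_{a,k};\Bbbk).\tag{3}$$

Until Section 8, $G$ is chordal. Fix a perfect elimination order of $G$, so that the later neighbours of each vertex form a clique. Order the vertices of $H=G^a$ accordingly, keeping the copies of each vertex consecutive. The graph $H$ need not be chordal, but it has the following property.

**Lemma 1.** *Let $X\subseteq V(H)$ be connected and $r\in X$. Suppose every vertex of $X$ is smaller than $r$ or is a copy of $r$. If $q>r$ has a neighbour in $X$, then $q$ is adjacent to $r$ or is a copy of $r$.*

*Proof.* Let bars denote images in $G$, and suppose $\bar q>\bar r$. Take a shortest path from $\bar q$ to $\bar r$ with interior in $\bar X$. If the interior were nonempty, its smallest vertex would have two later neighbours on the path. These are adjacent, so the path could be shortened. ∎

## 3. The scan

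The *scan* of $H$ asks about vertices, each at most once. Each answer is *accept* or *reject*. There is one step for each vertex $v$, in increasing order, and $v$ is called *scanned* after its step.

At the start of step $v$, let $B$ be the set of accepted vertices and $U$ the set of scanned vertices not yet asked about. The step has two parts.

1. If $\nu(B\cup U+v)=\nu(B)$, do nothing. Otherwise ask about $v$.
2. Suppose $v$ is accepted and $\nu(B+v)=\nu(B)$. Call $y\in U$ a *partner* if $\nu(B+v+y)>\nu(B)$. Ask about the partners in increasing order, until one is accepted or none remain.

A *run* is an execution of the scan with some sequence of answers.

**Lemma 2.** *Between steps, and at the end, $\nu(B\cup U)=\nu(B)$. In part 2 there is always at least one partner.*

*Proof.* Assume the equality before step $v$. It persists if $v$ is not asked about or is rejected. It also persists if the matching number of the accepted set increases, since $\nu(B\cup U+v)\le\nu(B)+1$.

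In part 2, take a maximum matching $M$ of $B$. It is also maximum in $B\cup U$ and in $B+v$. Suppose $U'\subseteq U$ and $\nu(B\cup U'+v)>\nu(B)$. An $M$-augmenting path in this set has its interior in $B$. One end must be $v$ and the other must lie in $U'$, so $U'$ contains a partner. Taking $U'=U$ shows that a partner exists. Taking $U'$ to be the set of non-partners proves the equality when all partners are rejected. ∎

## 4. The structure of a run

We maintain pairwise disjoint sets $A\subseteq B$ and $R_1,\dots,R_t\subseteq V(H)$, together with vertices $r_j,y_j\in R_j$. The $R_j$ are called *cells*. Put

$$P_j=R_j\cap B,\qquad C=B\setminus(A\cup R_1\cup\dots\cup R_t).$$

A vertex $q\notin R_j$ *fits* $j$ if $P_j+q$ is matchable. For a vertex set $X$, let $\Phi(X)$ be the set of indices fitted by some vertex of $X$.

**Lemma 3.** *After every step of every run, these data can be chosen so that:*

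* **(a)** *Each cell is connected, and no edge joins different cells. Every vertex of $R_j$ is smaller than $r_j$ or is a copy of it, and $r_j\in P_j$.*
* **(b)** *The vertex $y_j$ was rejected after all vertices of $P_j$ were accepted. The sets $C$ and $P_j+y_j$ are matchable.*
* **(c)** *The set of non-rejected vertices of $R_j$ has matching number $\nu(P_j)$.*
* **(d)** *Let $q\notin R_j$ have a neighbour in $R_j$. If $q>r_j$, then $q$ fits $j$. If $q$ is scanned, then it is rejected or lies in $A$.*
* **(e)** *$|\Phi(X)|>|X|$ for every nonempty $X\subseteq A$.*

*Proof.* Start with $A=\emptyset$ and no cells. Assume (a)–(e) before step $v$. Let $Z$ be the set of vertices of $B\cup U+v$ outside $A$ and the cells. For $B\subseteq X\subseteq B\cup U$ we have

$$\nu(X)=|A|+\sum_j\nu(P_j)+\nu(X\cap Z).\tag{4}$$

Indeed, at most $|A|$ edges of a matching meet $A$. By (a) and (d), each other edge lies in one cell or in $Z$, so (c) gives "$\le$". Conversely, by (e) and Hall's theorem, the vertices of $A$ can be assigned to distinct indices that they fit. This gives "$\ge$".

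**Case 1: for some $j$, the vertex $v$ lies outside $R_j$ and has a neighbour in it.**

Then $v$ lies in no cell, and $v$ fits $j$ by (d). By (e), $|\Phi(X)|\ge|X|$ for all $X\subseteq A+v$. Hall's theorem and (4) give $\nu(B+v)>\nu(B)$. So the step asks about $v$ and nothing else. If $v$ is rejected, keep the data.

Suppose $v$ is accepted. Call $X\subseteq A+v$ *tight* if $|\Phi(X)|=|X|$. Every nonempty tight set contains $v$. By submodularity of $|\Phi|$, unions of tight sets are tight. Let $A_0$ be the largest tight set, possibly empty. Discard the cells indexed by $\Phi(A_0)$, and replace $A$ by $(A+v)\setminus A_0$.

The set $C$ gains $A_0$ and the $P_l$ with $l\in\Phi(A_0)$, so it remains matchable by Hall's theorem. Maximality of $A_0$ gives (e). The only remaining point is the last assertion of (d): no $q\in A_0$ may have a neighbour in a surviving cell.

Suppose $q\in A_0$ has a neighbour in a surviving cell $R_j$. Consider the bipartite graph of the fitting relation between $A_0$ and $\Phi(A_0)$. Each of its components meets $A_0$ in a nonempty tight set, and therefore contains $v$. So this graph is connected. A vertex fitting $l$ has a neighbour in $R_l$, so

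$$Q=A_0\cup\bigcup_{l\in\Phi(A_0)}R_l$$

is connected in $H$.

Take a path in $Q$ from $q$ to $v$, and let $w$ be its first vertex larger than $r_j$. Apply Lemma 1 to the union of $R_j$ and the part of the path before $w$. It shows that $w$ is adjacent to $r_j$ or is a copy of it. Either way $w$ has a neighbour in $R_j$, because $R_j$ is connected and has at least two vertices. By (a), $w$ lies in no other cell, so $w\in A_0$. By (d), $w$ fits $j$. Thus $j\in\Phi(A_0)$, a contradiction.

**Case 2: $v$ lies in a cell, or has no neighbour in any cell.**

Now no edge joins $Z$ to a cell, and the proof of (4) applies to all $B\subseteq X\subseteq B\cup U+v$. If $v$ is not asked about or is rejected, keep the data.

Suppose $v$ is accepted. By (4) and Lemma 2, $v\in Z$ and $\nu(Z-v)=|C|/2$. Since $|C+v|$ is odd, (4) also gives $\nu(B+v)=\nu(B)$. The partners are exactly the $y\in U\cap Z$ for which $C+v+y$ is matchable. If a partner $y$ is accepted, keep $A$ and the cells. Then $C$ becomes $C+v+y$, and all conditions hold.

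Suppose all partners are rejected, and let $y$ be one of them. Let $Q$ be the component of $v$ in $H[Z]$. Both $C\cap Q$ and $C\setminus Q$ are matchable. Put $P=(C\cap Q)+v$. Since $C+v+y$ is matchable, parity forces $y\in Q$, and $P+y$ is matchable.

Let $V'$ be the set of copies of $v$ later than $v$. Either $P+v'$ is matchable for all $v'\in V'$, or for none. Put $R=Q$ in the first case and $R=Q\cup V'$ in the second. Add $R$ as a new cell, with $r_{t+1}=v$ and $y_{t+1}=y$.

The set $R$ is connected and has no neighbour in an old cell. It is therefore disjoint from the old cells, each of which is connected with at least two vertices. Conditions (a), (b) and (e) follow.

For (d), let $q\notin R$ have a neighbour in $R$, and hence in $Q$. If $q>v$, then Lemma 1 says that $q$ is adjacent to $v$ or belongs to $V'$. In the first case $P+q$ is matchable because $P-v$ is. In the second it is matchable by the choice of $R$. If $q$ is scanned, non-rejected and outside $A$, then it lies in $Z\setminus Q$ or in an old cell. Neither has an edge to $Q$, so this cannot happen.

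For (c), take a perfect matching of $C\cap Q$. Suppose it has an augmenting path among the non-rejected vertices of $R$, with ends $p,p'$. Then $(C\cap Q)+p+p'$ and $C+p+p'$ are matchable. There are three possibilities.

* Neither end lies in $V'+v$. This contradicts $\nu(Z-v)=|C|/2$.
* Exactly one does. Replacing it by $v$ shows that the other end is a partner, but all partners were rejected.
* Both do. Then $P+v'$ is matchable for $v'\in V'$, so $R\cap V'=\emptyset$, a contradiction.

This proves (c). ∎

At the end of a run, put $D_j=P_j+y_j$. Lemma 3 and (4) give the following.

**Corollary 4.** *The sets $C,D_1,\dots,D_t$ are disjoint and matchable, no edge joins two of them, and*
$$\nu(B)=|A|+\frac{|C|}2+\sum_{j=1}^t\Big(\frac{|D_j|}2-1\Big).\tag{5}$$

## 5. The Betti numbers

A run is *complete* if it asks about every vertex of $H$. It is *legal* if it rejects a vertex only after all other copies of that vertex have been asked about.

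**Theorem 5.** *For $a\ne0$, the number $\beta_{i,a}(I^k)$ equals the number of complete legal runs on $G^a$ that have exactly $i$ rejections, end with an acceptance, and have $\nu(B)=k$ for the final accepted set $B$.*

*Proof.* Write $\Gamma=\Gamma_{a,k}$. Say that $w\in W$ is *tested* when the scan asks about its last unasked copy. For $Y\subseteq W$, let $\rho(Y)$ be the run that rejects precisely at the tests of vertices outside $Y$. Every legal run arises in this way.

If $B,U$ are the final sets of $\rho(Y)$, then $G^{a-1_W+1_Y}\cong H[X]$ for some $B\subseteq X\subseteq B\cup U$. By Lemma 2,

$$Y\in\Gamma\iff\nu(B)<k.\tag{6}$$

*A filtration.* Given $Y$, list the vertices tested by $\rho(Y)$ in order of testing, followed by the other vertices of $W$ in increasing order. Record 1 for members of $Y$ and 0 for non-members. Each entry of the list is determined by the preceding digits, so this is a bijection $2^W\to\{0,1\}^{|W|}$.

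Order the subsets lexicographically by these words. Then:

$(*)$ We have $Y'<Y$ if the first entry in the list of $Y$ at which the two sets differ belongs to $Y$.

In particular, proper subsets come earlier. Words differing only in their last digit form consecutive pairs $\{Y,Y+u\}$. Adding the faces of $\Gamma$ pair by pair therefore filters its augmented chain complex.

Call a pair *critical* if $Y\in\Gamma$ and $Y+u\notin\Gamma$. A noncritical pair contributes an acyclic quotient. A critical pair contributes a single generator $Y$.

If $u$ is untested, both sets have the same run, and the pair is noncritical by (6). If $u$ is tested, both runs are complete and differ only in the last answer. Accepting at the last question raises the matching number by one. For a partner this holds by definition, and for a question in part 1 it holds because then $U=\emptyset$.

So the critical pairs correspond to the complete legal runs $\rho(Y+u)$ that end with an acceptance and have $\nu(B)=k$. Such a run has $i$ rejections exactly when $|Y|=|W|-i-1$.

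By (3), it remains to show that all connecting homomorphisms of the filtration vanish. It suffices to find, for each critical pair, a cycle of $\Gamma$ whose largest term is $\pm Y$.

*The cycles.* Apply Corollary 4 to $\rho(Y+u)$. Identify each $w\in W$ with the copy at which this run tests it. The set $B_0$ of all other copies is accepted, and $B=B_0\cup Y+u$. The rejected vertices $y_j$ belong to $W$.

Put $D_0=A\cup C$ and $y_0=u$. Since $u$ is asked about last, Lemma 3(b) gives $u\in D_0$. Thus, for every $0\le j\le t$, the vertex $y_j$ is the last vertex of $D_j$ to be asked about.

Put $E_j=D_j\cap W$, and take the join of the boundaries of these simplices:

$$z=\partial E_0*\partial E_1*\dots*\partial E_t.$$

This is a cycle. Its terms, each with coefficient $\pm1$, are the sets $Y_s=\bigcup_j(E_j-s_j)$ with $s_j\in E_j$.

We have $B_0\cup Y_s=\bigcup_j(D_j-s_j)$. By Corollary 4, the matching number of this set is at most

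$$|A-s_0|+\Big\lfloor\frac{|C-s_0|}2\Big\rfloor+\sum_{j=1}^t\Big(\frac{|D_j|}2-1\Big)=k-1.$$

Hence $z$ is a cycle of $\Gamma$.

The choice $s_j=y_j$ for all $j$ gives $Y$. Every other term arises from $Y$ by replacing certain $s_j$ with the later-tested $y_j$, so it is smaller than $Y$ by $(*)$. ∎

Together with (2), this proves Theorem A.

**Example.** For the path $1-2-3-4-5$ and $a=(1,1,1,1,1)$, three complete runs end with an acceptance. They reject $\{1\}$, $\{3\}$ and $\{1,3\}$, and their accepted sets have matching numbers $2$, $2$ and $1$. Hence $\beta_{1,a}(I^2)=2$ and $\beta_{2,a}(I)=1$.

## 6. Proof of Theorem B

*Upper bound.* Suppose $a\le b$ and $\beta_{i,a}(I^k)\ne0$. Take a run counted by Theorem 5, and let $M$ be a perfect matching of $C\cup D_1\cup\dots\cup D_t$. By (5),

$$|M|=k+t-|A|,\qquad |a|-i=|B|=|A|+2|M|-t=|M|+k.$$

The last accepted vertex lies in $A\cup C$. If $A\ne\emptyset$, then $|M|\le k+t-1$ and $\kappa(M)\ge t$. If $C\ne\emptyset$, then $|M|\le k+t$ and $\kappa(M)\ge t+1$. In both cases $M$ is $k$-admissible in $G^a$, which is an induced subgraph of $G^b$. Thus $|a|-i\le\operatorname{aim}(G^b,k)+k$, and (2) gives the bound.

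*Lower bound* (for squarefree powers this is due to [CDRS]). Let $M$ be a largest $k$-admissible matching of $G^b$. Every matching of size $k$ is $k$-admissible, so $i=|M|-k$ satisfies $0\le i\le\kappa(M)-1$.

The vertices of $M$ induce a graph $G^a$ with $a\le b$. It has no isolated vertices, so all copies of a vertex lie in one component. Grouping the components into $i+1$ nonempty classes therefore partitions $W=\operatorname{supp}a$ into sets $E_0,\dots,E_i$.

Deleting one vertex from each class leaves matching number $k-1$. So $\partial E_0*\dots*\partial E_i$ is a nonzero cycle of $\Gamma_{a,k}$, on faces of size $|W|-i-1$. There are no larger faces, because deleting at most $i$ vertices leaves at least $k$ edges of $M$. By (3), $\beta_{i,a}(I^k)\ne0$, and $|a|-i=|M|+k$. ∎

## 7. Proof of Theorem C

We use two classical facts.

**(T)** Let $\mathsf T$ be the Tutte matrix of $G$, the skew-symmetric matrix with an independent indeterminate for each edge and zeros at non-edges. Then $\operatorname{rank}\mathsf T[X,X]=2\nu(X)$ for all $X\subseteq V$ [LP].

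**(M)** For a loopless matroid of rank $s\ge1$, the complex of non-spanning sets has $\widetilde H_{s-2}\ne0$ over every field (Folkman, Rota; see [Bj]).

For $X\subseteq L$, put $\operatorname{rk}_L(X)=\operatorname{rank}\mathsf T[X,L]$. If the rows indexed by $X$ span the row space of $\mathsf T[L,L]$, then by skew-symmetry the corresponding columns span its column space. So (T) gives

$$\operatorname{rk}_L(X)=\operatorname{rk}_L(L)\iff\nu(X)=\nu(L).\tag{7}$$

By the Auslander–Buchsbaum formula, we must show $\operatorname{pd}I^{[k+1]}\ge\operatorname{pd}I^{[k]}-2$. Put $i=\operatorname{pd}I^{[k]}$, and choose $W$ with $\beta_{i,1_W}(I^{[k]})\ne0$.

**Case 1: $\nu(W)=k$.** We have $i\le|W|-2k$. The graph $G[W]$ has no isolated vertices, since $x^{1_W}$ is a least common multiple of generators.

Choose $W'\supseteq W$ minimal with $\nu(W')>k$. Then $\nu(W')=k+1$, and $G[W']$ has no isolated vertices. The row matroid of $\mathsf T[W',W']$ is therefore loopless of rank $2k+2$. By (7), its complex of non-spanning sets is $\Gamma_{1_{W'},k+1}$. Now (M) and (3) give

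$$\operatorname{pd}I^{[k+1]}\ge|W'|-2k-2\ge i-2.$$

**Case 2: $\nu(W)>k$.** Take a run on $G[W]$ counted by Theorem 5. Its final accepted set $X$ has $|X|=|W|-i$ and $\nu(X)=k$.

Let $f$ be the vertex whose rejection lowers the matching number of the non-rejected set from $k+1$ to $k$. Let $B$ and $L$ be the accepted and non-rejected sets just before the question about $f$. Then $E=L\setminus(B+f)$ consists of the vertices asked about later. It is nonempty, because the run ends with an acceptance.

Let $\mathcal N$ be the matroid on $E$ represented by the rows of $\mathsf T[L,L]$ modulo the span of the rows indexed by $B+f$. We claim that $\mathcal N$ is loopless.

Let $w\in E$. By the rules of the scan and Lemma 2, at the question about $w$ there is a set $Q$ with $B\subseteq Q\subseteq L-f-w$ and $\nu(Q+w)>\nu(Q)$. By (7), row $w$ is outside the span of the rows indexed by $Q$, even on the columns $Q+w$. So it is outside the span of the rows indexed by $B$. Also, since $\nu(L-f)<\nu(L)$, row $f$ occurs in no linear dependence among the rows of $\mathsf T[L,L]$. This proves the claim.

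The rank of $\mathcal N$ is

$$s=2k+1-\operatorname{rk}_L(B)\le2k+1-\operatorname{rk}_{L-f}(B).$$

Moreover,

$$2k=\operatorname{rk}_{L-f}(X)\le\operatorname{rk}_{L-f}(B)+|X|-|B|.$$

Hence $s\le|X|-|B|+1$.

Now use the filtration of Section 5 for $\Gamma_{1_W,k+1}$. The sets $(B+f)\cup Z$ with $Z\subseteq E$ are exactly those whose runs agree with ours before $f$ and then accept $f$. They form an interval in the order. This interval is a union of pairs, because $E\ne\emptyset$.

By (7), such a set is a face exactly when $Z$ does not span $\mathcal N$. So the corresponding subquotient is the chain complex of the non-spanning sets, shifted by $|B|+1$. By (M), the interval contains a critical pair $\{Y,Y+u\}$ with

$$|Y+u|=|B|+1+s\le|X|+2.$$

Its run has at least $i-2$ rejections. Theorem 5 and (2) give $\operatorname{pd}I^{[k+1]}\ge i-2$. ∎

## 8. Cover ideals: proof of Theorem D

Let $\Lambda$ be a graph on $[n]$ without isolated vertices, with independence number $\alpha(\Lambda)$. Construct $G_\Lambda$ from a clique on $x_1,\dots,x_n$ as follows. For each edge $e=ij$ of $\Lambda$, add a vertex $z_e$ adjacent to $x_i$ and $x_j$, and a leaf $y_e$ adjacent to $z_e$. Eliminating the $y_e$, then the $z_e$, then the clique shows that $G_\Lambda$ is chordal.

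Identify vertices with variables, and put

$$m=(x_1\cdots x_n)^{k-1}\prod_e z_ey_e^{k-1}.$$

Let $b$ be the exponent vector of $m\,x_1\cdots x_n$.

**Lemma 6.** *If $k\ge\alpha(\Lambda)$, then $(J(G_\Lambda)^k)_{\le b}=m\,J(\Lambda)$.*

*Proof.* A monomial of $J(G_\Lambda)^k$ has degree at least $k$ on each edge and at least $2k$ on each triangle. Suppose it divides $m\,x_1\cdots x_n$. The edge $z_ey_e$ forces the exponents of $z_e$ and $y_e$ to be $1$ and $k-1$. The triangle $x_ix_jz_e$ then forces the exponents of $x_i$ and $x_j$ to sum to at least $2k-1$. So every $x_i$ has exponent at least $k-1$, and those with exponent $k$ cover $\Lambda$. This proves "$\subseteq$".

Conversely, let $F$ be the complement of a vertex cover of $\Lambda$. Then $F$ is independent and $|F|\le k$. For each $i\in F$, take the vertex cover

$$\{x_j:j\ne i\}\cup\{z_e:i\in e\}\cup\{y_e:i\notin e\}$$

of $G_\Lambda$. Add $k-|F|$ copies of the cover consisting of all $x_j$ and all $y_e$. For each edge $e$ disjoint from $F$, replace $y_e$ by $z_e$ in one of these covers. The resulting $k$ covers have product $m\prod_{j\notin F}x_j$. ∎

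Take $\Lambda$ to be the 4-cycle with parts $\{1,2\}$ and $\{3,4\}$. Then $G_\Lambda$ has 12 vertices, and for every $k\ge2$,

$$(J(G_\Lambda)^k)_{\le b}=m\,(x_1x_2,\ x_3x_4).$$

Put $d=\deg m+2$. The ideal generated by the degree $d$ part of $J(G_\Lambda)^k$ has the same restriction. By (2), it has a minimal first syzygy of degree $d+2$, so its resolution is not linear. Thus $J(G_\Lambda)^k$ is not componentwise linear.

Finally, choose $\Lambda$ whose independence complex $\Delta$ is a flag triangulation of $\mathbb{RP}^2$. The Koszul complex gives $\beta_{i,(1,\dots,1)}(J(\Lambda))=\dim\widetilde H_{i-1}(\Delta;\Bbbk)$, which depends on the characteristic. By Lemma 6 and (2), so do the Betti numbers of $J(G_\Lambda)^k$ for $k\ge3$. ∎
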